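\documentclass[doublecol]{epl2}
\usepackage{amsmath,amssymb}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\head}[1]{\begin{center}\textbf{\begin{large}#1\end{large}}\end{center}}

\title{Optimal Bounds on Persistence in Planar Composite Media}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\abstract{
We study a random walker in a half-plane that is filled with a composite medium and has an absorbing boundary. For any number of components with given diffusivities and volume fractions, we determine exactly which persistence exponents can occur. They fill an interval whose lower end is reached by sectors and whose upper end is reached by graded concentric shells. For two components both ends are explicit. If only the ratio $k^2$ of the largest to the smallest diffusivity is known, the interval starts at $(2/\pi)\arctan(1/k)$ and has length $(k-1/k)/\pi$. Media layered parallel to the boundary always give $1/2$.}

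\begin{document}
\maketitle

The probability that a stochastic process has not reached a given boundary by time $t$ often decays as a power law, $p(t)\sim t^{-\theta}$, and the persistence exponent $\theta$ has been computed for many models \cite{BMS,Redner}. A walker in a homogeneous medium has $\theta=1/2$ next to a flat absorbing wall and $\theta=\pi/2\Omega$ in a wedge of angle $\Omega$ \cite{Spitzer,Grebenkov}. Chakraborty \cite{Chak} asked how this changes in a composite, a medium assembled from homogeneous components of different diffusivities. For parallel slabs of two or three components, a Gaussian approximation gave crossovers between laws of the form $(\mathrm{const}+2Dt)^{-1/2}$. Later work has produced exact transforms for any number of layers \cite{Moutal,Bressloff}, first passage times in concentric geometries \cite{Vaccario,Godec}, and radial diffusivity profiles that minimize the mean escape time \cite{Menon}. In these studies the medium varies along a single coordinate.

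For an arbitrary arrangement of the components, Gyrya and Saloff-Coste \cite{GSC} reduced $p(t)$ to the growth of a stationary solution of the diffusion equation. Piccinini and Spagnolo \cite{PS} had found the best H\"older exponent of such solutions in the plane. In a half-plane the two results together amount to
\begin{equation}
\label{tmin}
\theta\ge\theta_{\min}=\frac{2}{\pi}\arctan\frac1k ,
\end{equation}
where $k^2$ is the ratio of the largest to the smallest diffusivity. This estimate and its refinements \cite{Ricciardi} bound $\theta$ from one side only. We know of no optimal upper bound, and of no optimal bounds at given volume fractions like those of Hashin and Shtrikman for the effective conductivity \cite{HS}. Both are obtained here, for any number of components and with no restriction on their geometry.

Let the walker move in the half-plane $x>0$ and be absorbed at the wall $x=0$. Its density obeys
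\begin{equation}
\label{FP}
\partial_tP=\nabla\cdot(D\nabla P)
\end{equation}
in the weak sense. Thus the density and the normal current are continuous across interfaces, which are the conditions stated in \cite{Chak}. The diffusivity $D(x,y)$ is measurable, and the unit of time is chosen so that $1/k\le D\le k$. We put $\theta=-\lim \ln p(t)/\ln t$. If the limit does not exist, our bounds apply to both the lower and the upper limit.

We write $x=r\sin\phi$, $y=r\cos\phi$ and $s=\ln r$, and call the ray $\phi=\pi/2$ the axis. A composite of $N$ components takes the values $D_1<\dots<D_N$. It has volume fractions $f_i>0$ if the fraction of the half-disc $r<R$ occupied by component $i$ tends to $f_i$ as $R\to\infty$.

The answer is expressed through a problem in one variable. For functions $a(\phi)$ and $b(\phi)$ with values in $[1/k,k]$, define $\alpha(a,b)>0$ by
\begin{equation}
\label{ray}
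\alpha(a,b)^2=\min_{U(0)=U(\pi)=0}\frac{\int_0^\pi bU'^2\,\dd\phi}{\int_0^\pi aU^2\,\dd\phi}.
\end{equation}
The minimizer is the positive ground state of $(bU')'+\alpha^2aU=0$. A \emph{profile} $m$ is a family of measurable functions $m_i(\phi)\ge0$ with $\sum_im_i=1$, and its mean is the vector with entries $\pi^{-1}\int_0^\pi m_i\,\dd\phi$. We write $\alpha[m]=\alpha(a,b)$ for
\begin{equation}
\label{ab}
b=\sum_im_iD_i,\qquad \frac1a=\sum_i\frac{m_i}{D_i}.
\end{equation}
Let $m^-$ be the profile of sorted sectors. In it, going from either half of the wall to the axis, one crosses the components $1,\dots,N$ in this order, the $i$th over an angle $\pi f_i/2$.

Our main result is that \emph{every composite with volume fractions $f_i$ satisfies $\theta_-\le\theta\le\theta_+$, where}
\begin{equation}
\label{main}
\theta_-=\tfrac12\,\alpha[m^-],\qquad
\theta_+=\tfrac12\max_{m\ \mathrm{of\ mean}\ f}\alpha[m],
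\end{equation}
\emph{and every number in $[\theta_-,\theta_+]$ is the exponent of some composite with these components and fractions.} For two components the ends are given explicitly by Eq.~(\ref{low2}) and Eqs.~(\ref{up2a})--(\ref{up2b}). If nothing but $k$ is known, the optimal counterpart of Eq.~(\ref{tmin}) is
\begin{equation}
\label{tmax}
\theta\le\theta_{\max}=\frac2\pi\arctan\frac1k+\frac1\pi\Big(k-\frac1k\Big).
\end{equation}
We first prepare two general tools, then treat two components, and then $N$.

The simplest composites are layered, $D=D(x)$, and for them the classical time change \cite{IM} suffices. The coordinate $S(x)=\int_0^x\dd x'/D$ performs a standard Brownian motion run with another clock. If that motion first reaches zero at time $T_B$, the walker is absorbed at time $\frac12\int_0^{T_B}D\,\dd t'$. This lies between $T_B/2k$ and $kT_B/2$. With $S_0$ the initial value of $S$, it follows that at all times
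\begin{equation}
\label{erf}
\mathrm{erf}\Big(\frac{S_0}{2\sqrt{kt}}\Big)\le p(t)\le\mathrm{erf}\Big(\frac{S_0\sqrt k}{2\sqrt t}\Big).
\end{equation}
So the exponent $1/2$ found in \cite{Chak} holds for any number of layers. It changes only when the medium also varies along the wall.

\head{Survival probability for an arbitrary medium.}

In this section $D$ is any measurable function with values in $[1/k,k]$. The positive constants $C$ and $c$, and those implied by $O(1)$ and $\asymp$, depend only on $k$.

We use the following published facts. There is a positive solution $u$ of $\nabla\cdot(D\nabla u)=0$ that vanishes on the wall and has finite energy in every half-disc \cite{GSC}. Let $h(s)$ be the value of $\ln u$ on the axis at $r=e^s$. Harnack's inequality \cite{Moser} along a chain of discs, and Carleson's estimate \cite{CFMS}, give
\begin{equation}
\label{harn}
\begin{gathered}
|\ln u(s',\phi)-h(s)|\le C(1+|\ln\sin\phi|),\\
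u\le Ce^{h(s)}\quad\textrm{for } r\le e^{s+1},
\end{gathered}
\end{equation}
the first line for $|s'-s|\le1$. By \cite[Ch.~5]{GSC}, see also \cite{LSC}, the density at $z$ of a walker started at $z_0$ lies between two expressions of the form
\begin{equation*}
\frac Ct\,\frac{u(z_0)\,u(z)}{u(z_0^t)\,u(z^t)}\,e^{-c|z-z_0|^2/t},
\qquad z^t=z+(\sqrt t,0).
\end{equation*}

By the Harnack and Carleson estimates, $u(z)/u(z^t)$ is bounded above everywhere and bounded below where $x\ge\sqrt t$. Integrating over $z$ gives $p(t)\asymp u(z_0)/u(z_0^t)$. Once $\sqrt t\ge|z_0|$ we may replace $z_0^t$ by $(\sqrt t,0)$. The exponent is therefore independent of $z_0$, and we start the walker on the axis at distance $r_0$. For $t>r_0^2$ put $s_0=\ln r_0$, $s_1=\ln\sqrt t$ and $L=s_1-s_0$. Then
\begin{equation}
\label{ph}
-\ln p(t)=h(s_1)-h(s_0)+O(1).
\end{equation}

We now examine the medium in two ways, along arcs and along rays. For the arc $r=e^s$ let $\mu(s)$ be the value of $\alpha(a,b)$ with $a=b=D(s,\cdot)$. For the rays let
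\begin{equation}
\label{bar}
\bar b(\phi)=\frac1L\int_{s_0}^{s_1}\!D\,\dd s,\qquad
\frac1{\bar a(\phi)}=\frac1L\int_{s_0}^{s_1}\frac{\dd s}{D}.
\end{equation}
We shall show that for every medium and every $t>r_0^2$
\begin{equation}
\label{key}
\int_{s_0}^{s_1}\!\mu\,\dd s-C\le-\ln p(t)\le L\,\alpha(\bar a,\bar b)+C.
\end{equation}
Both halves use conformal invariance. In the variables $(s,\phi)$, the function $u$ solves the same equation in the strip $0<\phi<\pi$, and the energy keeps its form.

The left inequality follows the method of \cite{PS}. Let $E(s)$ be the integral of $D|\nabla u|^2$ over the half-disc $r<e^s$. Test the equation with $u$ times a radial cutoff, and apply the Cauchy--Schwarz inequality and Eq.~(\ref{ray}). For almost every $s$ this gives
\begin{align*}
E(s)&=\int_0^\pi Du\,\partial_su\,\dd\phi\\
&\le\frac1\mu\Big(\int_0^\pi\! D(\partial_\phi u)^2\dd\phi\int_0^\pi\! D(\partial_su)^2\dd\phi\Big)^{1/2}\\
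&\le\frac{E'(s)}{2\mu(s)}.
\end{align*}
Hence $\ln E(s_1)-\ln E(s_0)\ge2\int\mu\,\dd s$. Moreover $E(s)\asymp e^{2h(s)}$. The upper estimate follows from Caccioppoli's inequality and Eq.~(\ref{harn}). The lower one follows from Poincar\'e's inequality for functions vanishing on the wall, and Eq.~(\ref{harn}). With Eq.~(\ref{ph}) this proves the left inequality.

For the right inequality we need a second formula for $\alpha$. For any $\tilde U\in H_0^1(0,\pi)$ and $\tilde W\in L^2$ with $2\int\tilde U\tilde W\dd\phi=1$,
\begin{equation}
\label{dual}
\alpha(a,b)\le\int_0^\pi\Big(b\,\tilde U'^2+\frac{\tilde W^2}{a}\Big)\dd\phi .
\end{equation}
Indeed, the right side is at least $\int(\alpha^2a\tilde U^2+\tilde W^2/a)\ge2\alpha\int\tilde U\tilde W$. Equality holds for the ground state $U$, normalized by $2\alpha\int aU^2=1$, together with $W=\alpha aU$. Such pairs, a density and a current, are familiar from variational formulas for principal eigenvalues \cite{DV}.

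Put $H=\ln u$. If $\eta$ is smooth with compact support in the open strip, testing the equation with $\eta^2/u$ gives $\int D\eta^2|\nabla H|^2=2\int D\eta\nabla\eta\cdot\nabla H$. This is Picone's identity, and it implies
\begin{equation}
\label{pic}
\iint D|\eta\nabla H-\nabla\eta|^2\le\iint D|\nabla\eta|^2 .
\end{equation}
By Fatou's lemma Eq.~(\ref{pic}) extends to all $\eta$ in $H_0^1$ of the strip.

Let $(U,W)$ be the optimal pair for $(\bar a,\bar b)$ and put $J=2UW$, so that $\int J\,\dd\phi=1$. The normalization bounds the $H^1$ norm of $U$ by $C$, and so $U$, $W$ and $J$ are bounded by $C$. Let $\chi(s)$ equal $1$ on $[s_0,s_1]$ and fall linearly to $0$ over a unit interval on each side. With $\eta=\chi U$ we have pointwise
\begin{align*}
\chi^2J\,\partial_sH&=2\chi W(\eta\,\partial_sH-\partial_s\eta)+\chi\chi'J\\
&\le D|\eta\nabla H-\nabla\eta|^2+\frac{\chi^2W^2}{D}+\chi\chi'J .
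\end{align*}
We integrate over the strip. The last term gives zero, and the two end intervals contribute $O(1)$ to $\iint(D|\nabla\eta|^2+\chi^2W^2/D)$. By Eqs.~(\ref{pic}) and (\ref{bar}),
\begin{align*}
\iint\chi^2J\,\partial_sH&\le L\int_0^\pi\Big(\bar bU'^2+\frac{W^2}{\bar a}\Big)\dd\phi+C\\
&=L\,\alpha(\bar a,\bar b)+C .
\end{align*}
Integration by parts in $s$ turns the left side into $-\iint(\chi^2)'JH$. Since $|\ln\sin\phi|$ is integrable, Eq.~(\ref{harn}) shows that this equals $h(s_1)-h(s_0)+O(1)$. The proof of Eq.~(\ref{key}) is complete.

For a composite, Eq.~(\ref{key}) connects to the volume fractions as follows. Let $g_i(s)$ and $\hat f_i(s)$ be the fractions of the arc $r=e^s$ and of the half-disc $r<e^s$ that are occupied by component $i$. Then $\hat f_i'=2(g_i-\hat f_i)$, so
\begin{equation}
\label{frac}
\bar g_i:=\frac1L\int_{s_0}^{s_1}g_i\,\dd s\longrightarrow f_i\qquad(t\to\infty).
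\end{equation}
Let $\bar m_i(\phi)$ be the fraction of the interval $s_0<s<s_1$ on which $D(s,\phi)=D_i$. Then $\bar m$ is a profile of mean $\bar g$, and $\alpha(\bar a,\bar b)=\alpha[\bar m]$.

\head{Survival probability for concentric shells.}

Next we realize every profile $m$ by an actual composite. Cut the half-plane into shells of unit thickness. On the ray of angle $\phi$, fill each shell with the components $1,\dots,N$ in succession, over lengths $m_i(\phi)$. The resulting function $\tilde D(r,\phi)$ has period $1$ in $r$, and its volume fractions are the mean of $m$. We claim that for this medium
\begin{equation}
\label{shell}
p(t)=t^{-\alpha[m]/2+o(1)}.
\end{equation}
The reason is the lamination rule of Murat and Tartar \cite{Allaire}. Far from the origin the shells conduct in series along rays and in parallel along arcs, with the diffusivities $a$ and $b$ of Eq.~(\ref{ab}). Since $m$ is only measurable, we give the proof.

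Take any sequence $R_n\to\infty$, write $\sigma_n=\ln R_n$, and set
\begin{equation*}
u_n=e^{-h(\sigma_n)}u(s+\sigma_n,\phi),\quad D^{(n)}=\tilde D(R_ne^s,\phi).
\end{equation*}
By Eq.~(\ref{harn}) and Caccioppoli's inequality, $u_n$ is bounded in $H^1$ on each finite piece of the strip, and $u_n\le C$ for $s\le0$. Along a subsequence $u_n$ converges weakly to a function $v$ that vanishes on the wall.

Suppose that $X_n$ and $Y_n$ are locally bounded in $L^2$ and satisfy $\partial_sX_n=\partial_\phi Y_n$. Let $A(r,\phi)$ be bounded and of period $1$ in $r$, with zero mean in $r$ for each $\phi$. Then, weakly,
\begin{equation}
\label{osc}
A(R_ne^s,\phi)\,X_n\to0 .
\end{equation}
To see this, first let $A=e^{2\pi ijr}B(\phi)$ with $B$ smooth and $j$ a nonzero integer. For a test function $\zeta$ put
\begin{equation*}
\xi=\frac{A(R_ne^s,\phi)\,\zeta}{2\pi ijR_ne^s}.
\end{equation*}
Then $\partial_s\xi=A\zeta+o(1)$ and $\partial_\phi\xi=o(1)$ uniformly, so that
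\begin{equation*}
\iint A\zeta X_n=\iint Y_n\,\partial_\phi\xi+o(1)\to0 .
\end{equation*}
A general $A$ is a limit of finite sums of such terms in $L^2$ of a period. After the substitution $r=R_ne^s$ the error remains small in $L^2$ on compact sets, uniformly in $n$. This proves Eq.~(\ref{osc}).

We apply Eq.~(\ref{osc}) twice. The choice $X_n=D^{(n)}\partial_su_n$, $Y_n=-D^{(n)}\partial_\phi u_n$, $A=1/\tilde D-1/a$ shows that $D^{(n)}\partial_su_n\to a\,\partial_sv$. The choice $X_n=\partial_\phi u_n$, $Y_n=\partial_su_n$, $A=\tilde D-b$ shows that $D^{(n)}\partial_\phi u_n\to b\,\partial_\phi v$. Therefore
\begin{equation}
\label{hom}
\partial_s(a\,\partial_sv)+\partial_\phi(b\,\partial_\phi v)=0 .
\end{equation}

Let $U$ be the ground state for $m$, let $\alpha=\alpha[m]$, and put $Z(s)=\int aUu\,\dd\phi$. By Eq.~(\ref{harn}), $\ln Z=h+O(1)$. The functions $e^{-h(\sigma_n)}Z(s+\sigma_n)$ are locally bounded in $H^1$, so they converge locally uniformly to $Z_\infty=\int aUv\,\dd\phi$. Testing Eq.~(\ref{hom}) with $U(\phi)\zeta(s)$ gives $Z_\infty''=\alpha^2Z_\infty$. As $Z_\infty(0)>0$ and $Z_\infty$ is bounded for $s\le0$, we must have $Z_\infty=Z_\infty(0)e^{\alpha s}$.

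The sequence $R_n$ was arbitrary, so $Z(s+1)/Z(s)\to e^\alpha$ as $s\to\infty$. Hence $h(s)/s\to\alpha$, and Eq.~(\ref{shell}) follows from Eq.~(\ref{ph}).

\head{Survival probability for two media.}

Let $D_1=1/k<D_2=k$, and let $f=f_2$ be the fraction of the fast component. With $\tau=\alpha\phi$, and a dot for $\dd/\dd\tau$, the equation for the ground state becomes
\begin{equation}
\label{sys}
\dot U=V/b,\qquad \dot V=-aU .
\end{equation}

We begin with the lower end. For the sorted sectors $a=b=D$ is piecewise constant, and the ground state is symmetric about the axis. Thus $U=0$ at the wall, $V=0$ on the axis, and both are positive in between. Matching $U$ and $V$ at the interface shows that $\theta_-$ is the least positive root of
\begin{equation}
\label{low2}
\tan\big(\pi f\theta\big)\,\tan\big(\pi(1-f)\theta\big)=\frac1{k^2}.
\end{equation}

To prove that no medium has a smaller exponent, put $\Phi_D(U,V)=DU^2+V^2/D$. Along this ground state
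\begin{equation}
\label{mono}
\frac{\dd}{\dd\tau}\Phi_{D_j}=2UV\Big(\frac{D_j}{D}-\frac{D}{D_j}\Big).
\end{equation}
Between the wall and the axis $D$ never decreases. So $\Phi_{D_j}$ increases until the sector of component $j$ is reached, equals a constant $c_j>0$ there, and decreases afterwards. By symmetry, $\Phi_{D_j}\le c_j$ on the whole interval.

Write $(U,V)=\rho\,(\sin\psi,\cos\psi)$. The angle $\psi$ increases from $0$ to $\pi$, so the ground state traces a curve $\rho=\rho_*(\psi)$. We have shown that
\begin{equation}
\label{curve}
\rho_*(\psi)^2\,\Phi_{D_j}(\sin\psi,\cos\psi)\le c_j
\end{equation}
for all $\psi$ and $j$, with equality in the sectors of component $j$.

Now take any arrangement $D(\phi)$ on an arc, with fractions $g_i$ and with $\alpha(D,D)=\mu$. By Eq.~(\ref{sys}), the angle $\psi$ of its own ground state also runs from $0$ to $\pi$, and it obeys $\psi'=\mu\,\Phi_{D(\phi)}(\sin\psi,\cos\psi)$. Changing variables and using Eq.~(\ref{curve}),
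\begin{equation}
\label{area}
\int_0^\pi\rho_*^2\,\dd\psi\le\pi\mu\sum_jc_jg_j .
\end{equation}
The left side does not depend on the arrangement, and the sorted sectors give equality. Hence $\mu\ge2\theta_-\sum c_jf_j/\sum c_jg_j$. Jensen's inequality and Eq.~(\ref{frac}) then give
\begin{equation}
\label{jensen}
\frac1L\int_{s_0}^{s_1}\mu\,\dd s\ge2\theta_-\frac{\sum_jc_jf_j}{\sum_jc_j\bar g_j}\longrightarrow2\theta_- .
\end{equation}
By Eq.~(\ref{key}), $\theta\ge\theta_-$.

We turn to the upper end. Put $\Sigma=k+1/k$. A profile is now determined by $b$ alone, since
\begin{equation*}
\frac1a=\Sigma-b,\qquad m_2=\frac{b-1/k}{k-1/k}.
\end{equation*}
Write $F=V/b$ and $G=aU$. Suppose that the ground state of a profile $m$ of mean $f$ satisfies, for some constant $\delta$,
\begin{equation}
\label{crit}
\begin{aligned}
F^2-G^2&\ge\delta\quad\textrm{where } b>1/k,\\
F^2-G^2&\le\delta\quad\textrm{where } b<k .
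\end{aligned}
\end{equation}
The optimal pair of $m$ has $(U',W)$ proportional to $(F,G)$. Use it as the trial pair in Eq.~(\ref{dual}) for any other profile $\tilde m$. With a normalization constant $\kappa>0$ we obtain
\begin{align}
\alpha[\tilde m]-\alpha[m]&\le\kappa\int_0^\pi(\tilde b-b)(F^2-G^2)\,\dd\phi\nonumber\\
&\le\kappa\,\delta\int_0^\pi(\tilde b-b)\,\dd\phi .
\label{opt}
\end{align}
The last integral vanishes if $\tilde m$ has mean $f$, so $m$ is a maximizer in Eq.~(\ref{main}). For $\tilde m=\bar m$ it tends to zero by Eq.~(\ref{frac}), so Eq.~(\ref{key}) gives $\theta\le\theta_+$.

It remains to construct profiles that satisfy Eq.~(\ref{crit}). Fix a parameter $0\le\lambda<k$ and let $b_*=\min(k,1/\lambda)$, with $b_*=k$ for $\lambda=0$. For $1/k\le b\le b_*$ define
\begin{equation}
\label{FG}
\begin{gathered}
G(b)=\sqrt{1-\lambda b},\quad F(b)=\sqrt{1-\lambda b+\lambda\Sigma/2},\\
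w(b)=\frac{2+\lambda\Sigma-3\lambda b}{2F(b)G(b)} .
\end{gathered}
\end{equation}
The numerator of $w$ equals $2G^2+\lambda(\Sigma-b)$, which is positive. Put $U=(\Sigma-b)G$ and $V=bF$. Differentiation gives $\dd U/\dd b=-Fw$ and $\dd V/\dd b=Gw$. So if $b$ decreases from $b_*$ to $1/k$ according to $\dd\tau=-w\,\dd b$, then Eq.~(\ref{sys}) holds. Throughout this mixed zone $F^2-G^2$ has the constant value $\delta=\lambda\Sigma/2$.

We continue the solution backwards through the pure fast component until $U=0$, and forwards through the pure slow component until $V=0$. In a pure component the point $(DU,V)$ rotates at unit speed. The two continuations therefore take the $\tau$-intervals
\begin{equation}
\label{tau}
\tau_1=\arctan\frac{G(b_*)}{kF(b_*)},\quad
\tau_2=\arctan\frac{F(1/k)}{kG(1/k)} .
\end{equation}
The fast sector is absent when $\lambda\ge1/k$. In both pure sectors $F\ge0$ decreases and $G\ge0$ increases with $\tau$. Hence $F^2-G^2\ge\delta$ in the first and $F^2-G^2\le\delta$ in the second, which is Eq.~(\ref{crit}).

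Let $T$ be the total length in $\tau$. Choose $\alpha=2T/\pi$, so that the solution ends on the axis, and reflect it there. The result is positive, so it is the ground state of the profile just built. Reading off $\alpha$ and the mean of $m_2$, we find
\begin{align}
\pi\theta_+&=\tau_1+\tau_2+\int_{1/k}^{b_*}w\,\dd b,
\label{up2a}\\
\pi f\,\theta_+&=\tau_1+\int_{1/k}^{b_*}\frac{b-1/k}{k-1/k}\,w\,\dd b .
\label{up2b}
\end{align}
Both integrals are elementary, and the two equations give $\theta_+$ and $f$ in terms of $\lambda$.

At $\lambda=0$ we have $F=G=w=1$ and $\tau_1=\tau_2=\arctan(1/k)$, so $f=1/2$ and $\theta_+=\theta_{\max}$. For $\lambda>0$ the integrands become bounded when $G$ is taken as the variable of integration. This shows that $f$ is continuous in $\lambda$. It also shows that both integrals vanish as $\lambda\to k$, while $\tau_1=0$ and $\tau_2\to\pi/2$, so that $f\to0$. Every $f\le1/2$ is thus covered.

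For $f>1/2$, replace $(U,V,b)$ at $\tau$ by $(V,U,\Sigma-b)$ at $T-\tau$. This preserves Eq.~(\ref{sys}) and exchanges the two components. It also preserves Eq.~(\ref{crit}), with $-\delta$ in place of $\delta$. Hence $\theta_+(f)=\theta_+(1-f)$.

Finally, let $m^+$ be the maximizer. The profiles $(1-q)m^-+qm^+$, $0\le q\le1$, all have mean $f$, and by Eq.~(\ref{ray}) their $\alpha$ is continuous in $q$. By Eq.~(\ref{shell}) the corresponding shell media realize every exponent in $[\theta_-,\theta_+]$. This proves the main result for two components.

The case $f=1/2$ controls all media with $1/k\le D\le k$, whether or not they have volume fractions. For such media $1/D\le\Sigma-D$, so $\bar a\ge1/(\Sigma-\bar b)$. By Eq.~(\ref{ray}), $\alpha(\bar a,\bar b)$ is at most the $\alpha$ of the two-component profile with $b=\bar b$. By Eq.~(\ref{opt}) with $\delta=0$, this is at most $2\theta_{\max}$.

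In the other direction, Eq.~(\ref{low2}) gives $\theta_-=\theta_{\min}$ at $f=1/2$. Then $U=V$ at the interface, and so $c_1=c_2$. Since $\Phi_D$ is convex in $D$, Eq.~(\ref{curve}) extends to all $D\in[1/k,k]$, and Eq.~(\ref{area}) gives $\mu\ge2\theta_{\min}$, which recovers the bound of \cite{PS}. Thus Eq.~(\ref{key}) yields, for every medium and all $t>r_0^2$,
\begin{equation}
\label{univ}
c\,\Big(\frac{r_0^2}{t}\Big)^{\theta_{\max}}\le p(t)\le C\,\Big(\frac{r_0^2}{t}\Big)^{\theta_{\min}} .
\end{equation}

Both exponents, and all those in between, occur for two components in equal amounts. The medium that attains $\theta_{\max}$ has a fast sector along each half of the wall and a slow sector around the axis. They are joined by shells whose fast fraction varies linearly with the angle. Table A lists values of Eqs.~(\ref{tmin}) and (\ref{tmax}). The contrasts $10$ and $100$ are among those considered in \cite{Chak}.

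\begin{center}
\textbf{Table A}\\[4pt]
\begin{tabular}{|c|c|c|c|}
\hline
Contrast $k^2$ & $\theta_{\min}$ & Layers & $\theta_{\max}$\\
\hline
$3$ & $1/3$ & $1/2$ & $0.701$\\
$10$ & $0.195$ & $1/2$ & $1.101$\\
$100$ & $0.063$ & $1/2$ & $3.215$\\
\hline
\end{tabular}
\end{center}

The mean time to reach the wall, $\int_0^\infty p\,\dd t$, is infinite in every layered medium. By Eqs.~(\ref{shell}) and (\ref{univ}), some medium of contrast $k^2$ makes it finite if and only if $\theta_{\max}>1$, that is,
\begin{equation}
2\arctan(1/k)+k-1/k>\pi .
\end{equation}
The left side increases with $k$, and the threshold is $k^2\approx7.9$.

\head{Survival probability for $N$ media.}

The argument from Eq.~(\ref{mono}) to Eq.~(\ref{jensen}) used only the symmetry of the sorted sectors and the fact that $D$ never decreases from the wall to the axis. It therefore proves $\theta\ge\theta_-$ for every $N$. By Eq.~(\ref{sys}), the sector of component $i$ acts on the column $(U,V)$ through the matrix
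\begin{equation*}
M_i=\begin{pmatrix}\cos\pi f_i\theta&D_i^{-1}\sin\pi f_i\theta\\-D_i\sin\pi f_i\theta&\cos\pi f_i\theta\end{pmatrix}.
\end{equation*}
So $\theta_-$ is the least positive root of $(M_N\cdots M_1)_{22}=0$. For three components, with $t_i=\tan\pi f_i\theta$, this reads
\begin{equation}
\frac{D_2}{D_1}\,t_1t_2+\frac{D_3}{D_1}\,t_1t_3+\frac{D_3}{D_2}\,t_2t_3=1 .
\end{equation}

For the upper end, Eq.~(\ref{dual}) and its case of equality give
\begin{equation}
\label{conc}
\alpha[m]=\min_{\tilde U,\tilde W}\sum_i\int_0^\pi m_i\Big(D_i\tilde U'^2+\frac{\tilde W^2}{D_i}\Big)\dd\phi .
\end{equation}
Each expression under the minimum is linear in $m$ and continuous for weak-$*$ convergence in $L^\infty$. Hence $\alpha[m]$ is concave and upper semicontinuous. The profiles of mean $f$ form a weak-$*$ compact set, so the maximum in Eq.~(\ref{main}) is attained by some $m^+$.

Given a composite with fractions $f_i$, choose times $t_n\to\infty$ along which $-\ln p/\ln t$ tends to its upper limit. Along a subsequence the profiles $\bar m$ converge weak-$*$ to a profile $m$, which has mean $f$ by Eq.~(\ref{frac}). Semicontinuity and Eq.~(\ref{key}) give
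\begin{equation}
\limsup_{t\to\infty}\frac{-\ln p(t)}{\ln t}\le\tfrac12\,\alpha[m]\le\theta_+ .
\end{equation}
As before, the shell media built on $(1-q)m^-+qm^+$ realize every exponent in $[\theta_-,\theta_+]$. This proves the main result for all $N$. The maximization over all planar geometries has thereby been reduced to a concave problem for functions of one angle. The appearance of laminates in it parallels their role in the optimization of eigenvalues of two-phase conductors \cite{CL}.

In summary, the exponent $1/2$ is a feature of layered geometry, and the exponents of planar composites with given components and volume fractions fill exactly the interval $[\theta_-,\theta_+]$. The results apply unchanged to three-dimensional fibre composites, in which $D$ is constant along one direction of the wall. They also cover the other usual interface conventions. The generator $D^{1-\gamma}\nabla\cdot(D^\gamma\nabla)$, $0\le\gamma\le1$, differs from that of the medium $D^\gamma$ by a change of clock with bounded rate, so one need only replace $D_i$ by $D_i^\gamma$. In particular the It\^o convention, $\gamma=0$, always gives $1/2$. Two questions are not settled here: a closed form of $\theta_+$ for $N\ge3$, and the range of $\theta$ for media that vary in all three dimensions.

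\end{document}
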